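\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\pr}{\Delta}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rf}{\mathrm{R}f^{\pr}_{\ast}}
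\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\isomto}{\xrightarrow{\,\sim\,}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }

\title{The integral crystalline--de Rham comparison via the Witt vectors of $\mathcal{O}_K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper formal scheme over the ring of integers $\OK$ of a $p$-adic field.
Abhinandan and Youcis proved that the de Rham and crystalline cohomology of a perfect prismatic crystal on $X$ agree integrally after enough Frobenius twists, and deduced a Berthelot--Ogus isomorphism with coefficients.
We give a short proof of their theorem.
The integral statement reduces to one congruence in the Witt vectors of $\OK$.
The rational statement reduces to the fact that $d/dt$ and $p\,d/dt$ have the same kernel and cokernel once $p$ is inverted.
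We use neither Breuil--Kisin theory nor the finiteness and duality theorems for prismatic cohomology, and properness turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\OK$ of mixed characteristic $(0,p)$, with fraction field $K$, perfect residue field $k$ and absolute ramification index $e$.
Put $W=W(k)$, with Frobenius $\phi$, and $K_0=W[1/p]$.
For a smooth proper morphism $f\colon X\to\Spf(\OK)$, Berthelot and Ogus \cite{BO} constructed an isomorphism
\[
\HH^i_\crys(X_k/W)\otimes_W K\simeq \HH^i_\dR(X/\OK)\otimes_{\OK}K .
\]

Abhinandan and Youcis \cite{AY} found an integral form of this isomorphism which also allows coefficients.
The prismatisation $\OK^\pr$ has a Frobenius $F$ and a de Rham point $\rho_\dR\colon\Spf(\OK)\to\OK^\pr$, and they define the \emph{$n$-twisted de Rham cohomology} of a perfect complex $\E$ on $X^\pr$ by
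\[
\HH^{i,(n)}_\dR(\E)=\HH^i\big((F^n\circ\rho_\dR)^\ast\,\Rf\E\big).
\]
We abbreviate the cohomology of the crystalline and de Rham realisations of $\E$ to
\[
\HH^i_\crys(\E)=\HH^i_\crys(X_k/W,\E_k^\crys),\qquad \HH^i_\dR(\E)=\HH^i_\dR(X/\OK,\E^\dR).
\]
The purpose of this article is to give a simpler proof of their main theorem, which is the case of proper $X$ in the following statement.

\begin{thmi}[{cf.\ \cite[Theorem A]{AY}}]\label{thmi:main}
Let $X$ be a smooth, quasi-compact and separated formal $\OK$-scheme, let $\E$ be a perfect complex on $X_\pr$, and let $n\geqslant a=\lceil\log_p(\tfrac{e}{p-1})\rceil$.
There is a natural isomorphism
\[
\iota^{(n)}\colon \phi^{\ast n}\HH^i_\crys(\E)\otimes_W\OK\isomto \HH^{i,(n)}_\dR(\E).
\]
A Frobenius structure $\varphi\colon F^\ast\E[1/\I]\isomto\E[1/\I]$ yields a natural commutative square of isomorphisms
\[
\begin{tikzcd}[column sep=large]
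\phi^{\ast n}\HH^i_\crys(\E)\otimes_W K \arrow[r,"\iota^{(n)}"]\arrow[d,"\overline{\varphi}^{(n)}_\crys"'] & \HH^{i,(n)}_\dR(\E)\otimes_{\OK}K \arrow[d,"\overline{\varphi}^{(n)}_\dR"]\\
\HH^i_\crys(\E)\otimes_W K \arrow[r,"\iota_{\mathrm{BO}}"] & \HH^i_\dR(\E)\otimes_{\OK}K
\end{tikzcd}
\]
in which $\iota_{\mathrm{BO}}$ does not depend on $n$.
In particular, $\HH^{i,(n)}_\dR(\E)$ descends to $W$ and, given $\varphi$, the space $\HH^i_\dR(\E)\otimes_{\OK}K$ descends to $K_0$.
Both descents are determined by $(X_k,\E_k)$.
\end{thmi}

\runin{Dwork's trick as a congruence}
Write $\WW$ for the Witt vector functor.
A ring homomorphism $s\colon\OK\to\WW(\OK)/p$ defines a point $\Spf(\OK)\to\OK^\pr$, and we let $X_s$ be the fibre of $X^\pr$ over it.
The de Rham and crystalline points come from the homomorphisms
\[
s_\dR(x)=[x]^p,\qquad s_\crys(x)=[\tau(x)]^p,
\]
where $\tau(x)\in W$ is the Teichm\"uller representative of the residue class of $x$.
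Since $s_\dR$ is additive,
\[
[x]^{p^{n+1}}-[\tau(x)]^{p^{n+1}}\equiv\big[(x-\tau(x))^{p^n}\big]^p \pmod{p\WW(\OK)} .
\]
The right-hand side is zero modulo $p$ precisely when $(x-\tau(x))^{p^n}$ has divided powers in $\OK$.
This leads to the following result.

\begin{thmi}[see Theorem \ref{thm:congruence}]\label{thmi:congruence}
The homomorphisms $F^ns_\dR$ and $F^ns_\crys$ are equal if and only if $n\geqslant a$.
\end{thmi}

So for $n\geqslant a$ the source and target of $\iota^{(n)}$ are the cohomology of the same stack, and $\iota^{(n)}$ is the identity map.

\runin{Untwisting without duality}
For the second half of Theorem \ref{thmi:main} we must show that Frobenius $X_s\to X_{Fs}$ induces an isomorphism on rational cohomology.
In local coordinates, this map is pulled back from copies of $F\colon\WW/p\to\WW/p$.
The latter is a homomorphism with kernel $G/p$, where $G$ is the divided power hull of the origin in $\Ga$.
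The cohomology of $G/p$ is computed by $p\,d/dt$ acting on divided power polynomials in $t$, whereas that of a point is computed by $d/dt$.
These agree after inverting $p$.

\runin{Relation to earlier work}
The idea of deducing Theorem \ref{thmi:main} from an identification of two points of $\OK^\pr$, and of finding that identification by comparing structure maps, is due to Abhinandan and Youcis \cite[Theorem 3.12]{AY}.
It adapts the use of Dwork's trick in \cite{BO}, and extends the unramified results \cite[Proposition 3.6.6]{BL1} and \cite{IKY}.
The proof in \cite{AY} has three further ingredients, all of which we remove.
\begin{enumerate}
\item The two points are compared using the unramified case and a modified Breuil prism attached to a uniformiser. We use the congruence above.
\item The maps $\overline{\varphi}^{(n)}$ are built on Breuil--Kisin prisms, and products of such prisms are then used to show independence of the uniformiser. We never choose a uniformiser.
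\item The maps $\overline{\varphi}^{(n)}$ are invertible by the theorem of Guo and Reinecke that $\Rf$ preserves perfect $F$-crystals \cite[Corollary 5.16 and Theorem 8.1]{GR}, whose proof goes through Poincar\'e duality. We use the computation with $G/p$.
\end{enumerate}

Several of our tools have earlier sources.
The description of $G$ as the kernel of $F$ is Drinfeld's \cite{Dr}.
Bhatt and Scholze already use the Witt vectors of the base to reach de Rham cohomology in \cite[Theorem 6.4]{BS}.
Our proof of base change follows Bhatt and Lurie's description of the Hodge--Tate stack as a gerbe \cite[\S5]{BL2}, together with the usual computation of the cohomology of $BG$ (cf.\ \cite[\S2.4]{Bh}).
That Frobenius is an isogeny on crystalline cohomology is classical \cite{BO}, and Ogus \cite[\S6.5]{Og} proves a version with coefficients over crystalline prisms using complexes with differential $p\,d$.
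Proposition \ref{prop:isogeny} is a one-variable, stacky form of that mechanism.
Another approach, due to Bhatt, starts from the case of constant coefficients and is sketched in \cite[Remark 8.10]{GR}.
Finally, Binda and Saito \cite{BiS} use saturated de Rham--Witt complexes to prove a logarithmic analogue of the integral statement, for constant coefficients and $p^n\geqslant e$.

\runin{Global notation and conventions}
Throughout, $f\colon X\to\Spf(\OK)$ and $\E$ are as in Theorem \ref{thmi:main}.
\begin{itemize}
\item[$\diamond$] The valuation $v$ on $K$ is normalised by $v(p)=1$.
\item[$\diamond$] The Frobenius, Verschiebung, Teichm\"uller map and zeroth component of $\WW$ are $F$, $V$, $[-]$ and $\gamma_0$.
\item[$\diamond$] Quotients such as $\WW(R)/I$, $\WW/p$ and $G/p$ are cones, that is, they are taken in the animated or stacky sense.
\item[$\diamond$] A \emph{formal stack} $Y$ is an fpqc stack on $p$-nilpotent rings. Both $\D(Y)$ and $\RG(Y,-)$ are defined as limits over all $\Spec(R)\to Y$. An object of $\D(\Spf(\OK))$ is identified with its global sections.
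\item[$\diamond$] Pullbacks and tensor products of complexes are derived, and evident pullbacks are left out of the notation. We always invert $p$ after taking cohomology.
\end{itemize}

\section{Preliminaries on prismatisation and divided powers}

This section contains the results that we quote, and proofs of three standard lemmas.

\subsection{Prismatisation and Frobenius structures}\label{ss:prismatisation}

Let $R$ be a $p$-nilpotent ring.
A \emph{Cartier--Witt divisor} over $R$ is a map $I\to\WW(R)$ of invertible $\WW(R)$-modules which, Zariski locally on $R$, is multiplication by a Witt vector $d=(d_0,d_1,\dots)$ with $d_0$ nilpotent and $d_1$ a unit.
The ring $\pi_0(\WW(R)/I)$ is $p$-nilpotent \cite[Lemma 3.3]{BL2}.

An $R$-point of the \emph{prismatisation} $Y^\pr$ of a bounded $p$-adic formal scheme $Y$ consists of such a divisor and a map $\Spec(\WW(R)/I)\to Y$.
The Frobenius $F$ of $Y^\pr$ replaces $I$ by $F^\ast I$, using the map $F\colon\WW(R)/I\to\WW(R)/F^\ast I$.
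Base change of $I$ along $\gamma_0$ gives a line bundle $\I$ on $Y^\pr$ with a map $\I\to\OO$.

We have $k^\pr=\Spf(W)$ (see \cite[\S3]{BL2}).
Its tautological point has divisor $p$, and its structure map $k\to\WW(W)/p$ is induced by the $\delta$-ring map $\lambda\colon W\to\WW(W)$.
For $x\in\OK$ we have
\begin{equation}\label{eq:lambda}
\lambda(\tau(x))=[\tau(x)],
\end{equation}
because both sides have ghost components $\phi^j(\tau(x))=\tau(x)^{p^j}$.

The statement of Theorem \ref{thmi:main} presupposes the following two equivalences.
\begin{enumerate}
\item[(i)] For quasi-syntomic $Y$, the tensor categories of perfect complexes on the stack $Y^\pr$ and on the prismatic site $Y_\pr$ are equivalent, compatibly with Frobenius and with $\I$ \cite[Theorem 6.5 and \S8]{BL2}.
\item[(ii)] For a smooth $k$-scheme $Z$, there is an equivalence $\F\mapsto\F^\crys$ from perfect complexes on $Z_\pr$ to perfect complexes on $(Z/W)_\crys$, with $\RG_\crys(Z/W,\F^\crys)\simeq\phi^\ast\RG(Z_\pr,\F)$, compatibly with Frobenius \cite[Theorem 6.4]{GR}.
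\end{enumerate}
The crystalline realisation $\E_k^\crys$ is obtained by applying (ii) to the restriction $\E_k$ of $\E$ to $X_k$.
A \emph{Frobenius structure} on $\E$ is an isomorphism $\varphi\colon F^\ast\E[1/\I]\isomto\E[1/\I]$ on the site $X_\pr$.
To use it on the stack, we clear denominators.

\begin{lem}\label{lem:denominators}
For some $m\geqslant0$, the maps $\varphi$ and $\varphi^{-1}$ are induced by maps
\[
\alpha\colon\I^m\otimes F^\ast\E\to\E,\qquad \beta\colon\I^m\otimes\E\to F^\ast\E
\]
whose two composites are the maps induced by $\I^{2m}\to\OO$.
Any two choices of $\alpha$ agree after increasing $m$.
\end{lem}

\begin{proof}
Take a quasi-syntomic cover $\Spf(S)\to X$ with $S$ quasi-regular semiperfectoid.
The terms of its \v{C}ech nerve are again quasi-regular semiperfectoid \cite[Lemmas 4.28 and 4.30]{BMS}, and their initial prisms $A^\bullet$ form the \v{C}ech nerve of a cover of the final object of $X_\pr$ \cite[Propositions 7.2 and 7.11]{BS}.
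If $\mathcal{H}$ is perfect, then the complexes $\mathcal{H}(A^j)$ are base changes of $\mathcal{H}(A^0)$, and so are uniformly bounded below.
Totalisation commutes with filtered colimits of uniformly bounded below complexes, so
\[
\RG(X_\pr,\mathcal{H}[1/\I])=\varinjlim_m\RG(X_\pr,\I^{-m}\otimes\mathcal{H}).
\]
Now apply $\HH^0$, with $\mathcal{H}$ running through the four internal Homs between $\E$ and $F^\ast\E$.
\end{proof}

\begin{lem}\label{lem:etale}
Let $g\colon U\to Y$ be an affine \'etale morphism of smooth formal $\OK$-schemes.
Then $g^\pr\colon U^\pr\to Y^\pr$ is affine and \'etale, and the square formed by $g^\pr$ and the Frobenius maps of $U^\pr$ and $Y^\pr$ is Cartesian.
\end{lem}

\begin{proof}
Let $y$ be an $R$-point of $Y^\pr$ with divisor $I$, and put $R_0=R/(p,\gamma_0(I))$.
The surjections $R\to R_0$ and $\pi_0(\WW(R)/I)\to R_0$ have nilpotent kernels.
For the second, this is because $p$ is nilpotent in the source and $V(z)V(z')=pV(zz')$.
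As $g$ is \'etale, lifting $y$ to $U^\pr$ is therefore the same as lifting the induced map $\Spec(R_0)\to Y$ to $U$.
The same holds over every $R$-algebra.
Hence the fibre of $g^\pr$ over $y$ is the affine \'etale $R$-scheme lifting $U_0=U\times_Y\Spec(R_0)$.

Since $\gamma_0(Fz)\equiv\gamma_0(z)^p$ modulo $p$, the map from the fibre over $y$ to the fibre over $F(y)$ reduces over $R_0$ to the relative Frobenius of $U_0/R_0$.
This is an isomorphism because $U_0$ is \'etale over $R_0$.
\end{proof}

Call $X$ \emph{framed} if it is affine and \'etale over some $\widehat{\mathbb{A}}^r_{\OK}$.
In general $X$ has a finite cover by framed opens, and their intersections are framed.
By the description of the fibres just given, this induces an open cover of $X^\pr$.
We may therefore reduce to the framed case by Mayer--Vietoris.

\subsection{Torsors under the divided power group}

Let $\mathbb{Z}_{(p)}\langle t\rangle$ be the divided power algebra on $t$, and let $G=\Ga^\sharp$ be its spectrum, a group scheme under addition.
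We use the following fact \cite[Lemma 3.2.6 and \S3.4]{Dr}:
\begin{equation}\label{eq:kernel}
F\colon\WW\to\WW\text{ is faithfully flat, and }\gamma_0\text{ identifies its kernel with }G.
\end{equation}
It is read off from Joyal's coordinates $y_0,y_1,\dots$ on $\WW$.
In these $F^\ast y_j=y_j^p+py_{j+1}$, and the equations $y_j^p+py_{j+1}=0$ present the divided power algebra on $y_0$.

As $FV=p$, the map $F$ induces a map of ring stacks
\[
\sigma\colon\Ga=\WW/V\WW\longrightarrow\WW/p,\qquad x\longmapsto F[x]=[x]^p .
\]
The base change of $\sigma$ along $\WW\to\WW/p$ is $F$.
So \eqref{eq:kernel} shows that $\sigma$ is a $G$-torsor, and identifies $\WW/p$ with the de Rham ring stack $\Ga^\dR=\Ga/G$ (cf.\ \cite[\S3.5]{Dr}).

\begin{lem}\label{lem:torsor}
Let $Z\to Y$ be a $G$-torsor of formal stacks, and let $\F\in\D(Y)$.
There is a fibre sequence
\[
\RG(Y,\F)\longrightarrow\RG(Z,\F)\xrightarrow{\ \partial\ }\RG(Z,\F),
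\]
natural in $\F$ and compatible with pullback in $Y$.
Here $\partial$ pulls back along the action map $Z\times G\to Z$ and then takes the coefficient of $t$.
\end{lem}

\begin{proof}
Suppose first that $Y=\Spec(R)$, so that $Z=\Spec(R')$.
The sequence
\[
0\to R\to R'\xrightarrow{\ \partial\ }R'\to0
\]
is exact.
Indeed, after a faithfully flat base change the torsor is trivial, and then $\partial$ is the operator $d/dt$ on $R\langle t\rangle$, which is surjective with kernel $R$.
Tensoring with $\F$ proves the lemma in this case.
The construction is functorial in $R$, so the general case follows on taking the limit over all $\Spec(R)\to Y$.
\end{proof}

\section{The twisted de Rham and crystalline points}

In this section we prove Theorem \ref{thmi:congruence}, which is the only place where ramification plays a role.

The ring $\WW(\OK)$ is $p$-torsion free, since its ghost map is injective.
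Hence $\WW(\OK)/p$ is an ordinary ring.
A ring homomorphism $s\colon\OK\to\WW(\OK)/p$ defines a point
\[
\rho_s\colon\Spf(\OK)\longrightarrow\OK^\pr,
\]
which assigns to a $p$-nilpotent $\OK$-algebra $R$ the divisor $p\colon\WW(R)\to\WW(R)$ and the structure map $\OK\xrightarrow{s}\WW(\OK)/p\to\WW(R)/p$.
By construction $F\circ\rho_s=\rho_{Fs}$.

We need two such homomorphisms:
\begin{align*}
s_\dR&\colon\OK\xrightarrow{\ \sigma\ }\WW(\OK)/p, & x&\longmapsto[x]^p,\\
s_\crys&\colon\OK\to k\xrightarrow{\ \phi\ }k\xrightarrow{\ \lambda\ }\WW(W)/p\to\WW(\OK)/p, & x&\longmapsto[\tau(x)]^p,
\end{align*}
where the second formula comes from \eqref{eq:lambda}.
By definition, $\rho_{F^ns_\dR}$ is the $n$-twisted de Rham point $F^n\circ\rho_\dR$, and $\rho_{F^ns_\crys}$ is the restriction of the $n$-twisted crystalline point along $\Spf(\OK)\to\Spf(W)$ (see \cite[Definitions 3.1 and 3.8]{AY}).

\begin{thm}\label{thm:congruence}
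For $n\geqslant0$, we have $F^ns_\dR=F^ns_\crys$ if and only if $n\geqslant a$.
\end{thm}

\begin{proof}
We first find the kernel of $s_\dR$.
An element $y\in\OK$ lies in it if and only if $F[y]=pw$ for some $w\in\WW(\OK)$, that is, $F([y]-Vw)=0$.
This says that $y$ is the zeroth component of an element of $\ker F$.
By \eqref{eq:kernel}, it is equivalent to having $y^m/m!\in\OK$ for all $m\geqslant1$.
Legendre's formula gives $\sup_m v(m!)/m=\tfrac{1}{p-1}$, so
\[
\ker(s_\dR)=\{y\in\OK : v(y)\geqslant\tfrac{1}{p-1}\}.
\]

Next, $s_\crys(x)=s_\dR(\tau(x))$ and $F^ns_\dR(y)=s_\dR(y^{p^n})$.
As $F^ns_\dR$ is additive,
\[
F^ns_\dR(x)-F^ns_\crys(x)=F^ns_\dR(x-\tau(x))=s_\dR\big((x-\tau(x))^{p^n}\big).
\]
As $x$ varies, $x-\tau(x)$ runs through the maximal ideal of $\OK$.
So the difference vanishes identically if and only if $p^n/e\geqslant\tfrac{1}{p-1}$, which means $n\geqslant a$.
\end{proof}

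\begin{rem}\label{rem:unique}
An isomorphism $\rho_s\simeq\rho_{s'}$ consists of a unit $u\in\WW(\OK)$ with $pu=p$, which forces $u=1$, and a homotopy between $s$ and $s'$ as maps to $\varprojlim_m\big(\WW(\OK/p^m)/p\big)=\WW(\OK)/p$.
This ring is discrete.
So an isomorphism exists only if $s=s'$, and it is then unique.
Thus our identification of the two points is the one in \cite[Theorem 3.12]{AY}, and the bound on $n$ for identifying these points is optimal.
\end{rem}

\section{Twisted cohomology and the Berthelot--Ogus isomorphism}

In this section we express the groups in Theorem \ref{thmi:main} as the cohomology of fibres of $f^\pr$, show that Frobenius between these fibres is a rational isomorphism, and deduce the theorem.
For a point $y$ of $\OK^\pr$ we write $X_y$ for the fibre of $f^\pr$ over $y$, and we shorten $X_{\rho_s}$ to $X_s$.

\subsection{Twisted cohomology as the cohomology of a fibre}

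\begin{prop}\label{prop:base-change}
For every $\F\in\D(X^\pr)$ and every $y\colon\Spec(R)\to\OK^\pr$, the base change map $y^\ast\Rf\F\to\RG(X_y,\F)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $R\to R'$ be a ring map and $y'$ the induced point.
It suffices to show that
\begin{equation}\label{eq:base-change}
\RG(X_y,\F)\otimes_RR'\longrightarrow\RG(X_{y'},\F)
\end{equation}
is always an isomorphism.
For then the complexes $\RG(X_y,\F)$ form an object of $\D(\OK^\pr)$, and this object has the universal property of $\Rf\F$ because $\D(X^\pr)=\varprojlim_y\D(X_y)$.

By Mayer--Vietoris on $X$ and on $\Spec(R)$, we may assume that $X$ is framed and that the divisor of $y$ is given by a single Witt vector $d$.
By Lemma \ref{lem:etale}, the stack $X_y$ is then affine and \'etale over $(\WW_R/d)^r$.
Pulling back the torsor $\WW_R^r\to(\WW_R/d)^r$ gives a cover of $X_y$ whose \v{C}ech nerve consists of flat affine $R$-schemes.
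Computing with this nerve, we find that
\begin{equation}\label{eq:affine}
\RG(X_{y'},\F\otimes_{R'}N)=\RG(X_y,\F\otimes_RN)\qquad\text{for all }\F\in\D(X_y),\ N\in\D(R').
\end{equation}
It is now enough to show that $\RG(X_y,-)$ commutes with direct sums.
Indeed, it then commutes with $-\otimes_RR'$, and \eqref{eq:base-change} is an isomorphism by \eqref{eq:affine} with $N=R'$.

The powers of $d_0$ give a finite filtration of $R$ whose graded pieces are $R/(d_0)$-modules.
By \eqref{eq:affine} with $R'=R/(d_0)$, we may therefore assume that $d_0=0$.
Then $d=V(u)$ for a unit $u$, and $dz=V(uFz)$ for all $z$.
Write Witt vectors as $[x]+V(w)$.
Adding $dz$ fixes $x$ and adds $uFz$ to $w$, so \eqref{eq:kernel} gives
\[
\WW_R/d\simeq\mathbb{A}^1_R\times BG .
\]
Consequently there is an affine scheme $U$ and a map $U\to X_y$ which is a composite of $r$ torsors under $G$.
The functor $\RG(U,-)$ commutes with direct sums.
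Applying Lemma \ref{lem:torsor} $r$ times, we see that $\RG(X_y,-)$ does too.
\end{proof}

From now on we write $\HH^i(s)=\HH^i(X_s,\E)$ for a homomorphism $s\colon\OK\to\WW(\OK)/p$.

\begin{cor}\label{cor:identifications}
For all $j\geqslant0$ there are natural identifications
\[
\HH^i(F^js_\dR)=\HH^{i,(j)}_\dR(\E),\qquad \HH^i(s_\dR)=\HH^i_\dR(\E),\qquad \HH^i(F^js_\crys)=\phi^{\ast j}\HH^i_\crys(\E)\otimes_W\OK .
\]
\end{cor}

\begin{proof}
For the first, apply Proposition \ref{prop:base-change} over $\OK/p^m$ and pass to the limit over $m$.

The second holds by definition.
An $R$-point of $(X/\OK)^\dR$ is an $\OK$-morphism $\Spec(\Ga^\dR(R))\to X$ \cite[Definition 2.5.3]{Bh}.
The map $(X/\OK)^\dR\to X^\pr$, along which $\E$ pulls back to $\E^\dR$, comes from the identification $\Ga^\dR=\WW/p$ given by $\sigma$.
Thus $(X/\OK)^\dR=X_{s_\dR}$ as stacks over $X^\pr$.

For the third, note that $F^js_\crys$ factors through $k$ and sends $x$ to $[\phi^{j+1}(\tau(x))]$.
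By \eqref{eq:lambda} and the flatness of $X$ over $\OK$, the stack $X_{F^js_\crys}$ is therefore the base change of $X_k^\pr\to\Spf(W)$ along
\[
W\xrightarrow{\ \phi^{j+1}\ }W\subseteq\OK .
\]
This ring map is finite free, so cohomology commutes with it.
We conclude by (i) and (ii) of \S\ref{ss:prismatisation}.
\end{proof}

\subsection{The Frobenius isogeny}

Since $F\circ\rho_s=\rho_{Fs}$, the Frobenius of $X^\pr$ induces a map $F\colon X_s\to X_{Fs}$ over $\Spf(\OK)$.

\begin{prop}\label{prop:isogeny}
For every $s$, pullback along $F\colon X_s\to X_{Fs}$ is an isomorphism
\[
\HH^i(X_{Fs},\E)[1/p]\isomto\HH^i(X_s,F^\ast\E)[1/p].
\]
\end{prop}

\begin{proof}
Call a map of formal stacks $Y'\to Y$ \emph{rationally acyclic} if
\[
\RG(T,\F)[1/p]\longrightarrow\RG(T\times_YY',\F)[1/p]
\]
is an isomorphism for every formal stack $T$ over $Y$ and every $\F\in\D(T)$.
This property is stable under base change and composition.
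By Lemma \ref{lem:torsor} and the five lemma, it may be checked after base change along a $G$-torsor $Z\to Y$.

\smallskip
\emph{Step 1: the map $G/p\to\Spf(\mathbb{Z}_p)$ is rationally acyclic.}
Given $T$ and $\F$, put $N^i=\HH^i(T\times G,\F)$ and apply Lemma \ref{lem:torsor} to the two $G$-torsors
\[
T\times G\to T\qquad\text{and}\qquad T\times G\to T\times G/p .
\]
An element $g\in G$ acts on the first by translation by $g$, and on the second by translation by $pg$.
So if $\partial$ is the operator on $N^i$ attached to the first torsor, then the operator attached to the second is $p\partial$.
The first torsor has a section, so its long exact sequence shows that $\partial$ is surjective on each $N^i$, with kernel $\HH^i(T,\F)$.
On $N^i[1/p]$, the operator $p\partial$ is then surjective with kernel $\HH^i(T,\F)[1/p]$.
By the second long exact sequence, pullback identifies $\HH^i(T\times G/p,\F)[1/p]$ with this same kernel, as required.

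\smallskip
\emph{Step 2: the map $F\colon\WW/p\to\WW/p$ is rationally acyclic.}
Taking cones of multiplication by $p$ in the exact sequence $0\to G\to\WW\xrightarrow{F}\WW\to0$, we see that this map is a homomorphism of commutative group stacks with kernel $G/p$.
The $G$-torsor $\sigma\colon\Ga\to\WW/p$ lifts along it, because $\sigma(x)=F[x]$.
Hence the base change of $F$ along $\sigma$ is the projection $\Ga\times G/p\to\Ga$, which is rationally acyclic by Step 1.

\smallskip
\emph{Step 3: conclusion.}
By Mayer--Vietoris we may assume that $X$ is framed.
By Lemma \ref{lem:etale}, the map $X_s\to X_{Fs}$ is then a base change of the $r$-fold product $(\WW/p)^r\to(\WW/p)^r$ of the map in Step 2.
It is thus a composite of $r$ base changes of that map, and so is rationally acyclic.
\end{proof}

\begin{construction}\label{const:untwist}
Let $\varphi$ be a Frobenius structure on $\E$, and take $m$, $\alpha$ and $\beta$ as in Lemma \ref{lem:denominators}.
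On $X_s$ the map $\I\to\OO$ is $p\colon\OO\to\OO$, so we may define
\[
\varphi_s\colon\HH^i(Fs)[1/p]\xrightarrow{\ F^\ast\ }\HH^i(X_s,F^\ast\E)[1/p]\xrightarrow{\ p^{-m}\alpha\ }\HH^i(s)[1/p].
\]
The first map is an isomorphism by Proposition \ref{prop:isogeny}.
The second does not depend on $(m,\alpha)$, and has inverse $p^{-m}\beta$.
So $\varphi_s$ is an isomorphism, and we obtain isomorphisms
\[
\varphi_s^{(n)}=\varphi_s\circ\varphi_{Fs}\circ\cdots\circ\varphi_{F^{n-1}s}\colon\HH^i(F^ns)[1/p]\isomto\HH^i(s)[1/p].
\]
We put $\overline{\varphi}^{(n)}_\dR=\varphi^{(n)}_{s_\dR}$ and $\overline{\varphi}^{(n)}_\crys=\varphi^{(n)}_{s_\crys}$.
\end{construction}

\begin{rem}
The Frobenius of $\Rf\E$ is defined in the same way, as pullback along the relative Frobenius followed by $\varphi$ \cite[Construction 7.6]{GR}.
By Proposition \ref{prop:base-change}, it induces $\varphi_s$ on pulling back along $\rho_s$.
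So our maps $\overline{\varphi}^{(n)}$ are those of \cite{AY}.
In particular, by (ii) of \S\ref{ss:prismatisation}, the map $\overline{\varphi}^{(n)}_\crys$ is the $K$-linear extension of the $n$-th iterate of the crystalline Frobenius.
\end{rem}

\subsection{The comparison isomorphisms}

\begin{proof}[Proof of Theorem \ref{thmi:main}]
Let $n\geqslant a$.
By Theorem \ref{thm:congruence}, $F^ns_\crys$ and $F^ns_\dR$ are the same homomorphism, which we call $s_n$.
Using Corollary \ref{cor:identifications}, define $\iota^{(n)}$ to be the identity map
\[
\phi^{\ast n}\HH^i_\crys(\E)\otimes_W\OK=\HH^i(s_n)=\HH^{i,(n)}_\dR(\E).
\]

Now suppose that $\E$ has a Frobenius structure.
Construction \ref{const:untwist} and Corollary \ref{cor:identifications} give isomorphisms
\[
\HH^i_\crys(\E)\otimes_WK\xleftarrow{\ \overline{\varphi}^{(n)}_\crys\ }\HH^i(s_n)[1/p]\xrightarrow{\ \overline{\varphi}^{(n)}_\dR\ }\HH^i_\dR(\E)\otimes_{\OK}K .
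\]
The isomorphism $\iota_{\mathrm{BO}}=\overline{\varphi}^{(n)}_\dR\circ(\overline{\varphi}^{(n)}_\crys)^{-1}$ makes the square in the theorem commute.
Replacing $n$ by $n+1$ precomposes both displayed arrows with the same isomorphism $\varphi_{s_n}$, so $\iota_{\mathrm{BO}}$ does not depend on $n$.

All these maps are natural in $X$ and in $\E$ (with its Frobenius structure, where relevant), because $\HH^i(s)$ and $\varphi_s$ are.
The asserted descents are $\phi^{\ast n}\HH^i_\crys(\E)$ and $\HH^i_\crys(\E)[1/p]$, which are defined in terms of $(X_k,\E_k)$ alone.
\end{proof}

\end{document}
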